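\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aff}{Aff}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Rank two bundles that are not logarithmic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which rank $2$ vector bundles on the complex projective plane are, up to twist, the logarithmic bundle of a line arrangement. No restriction is placed on the number of lines or on their incidences. We prove that a logarithmic bundle of normalized regularity $\rho$ depends on $O(\rho+1)$ parameters, and that this order of growth is optimal. It follows that a very general stable bundle with large second Chern class comes from no line arrangement. As an application, we prove that a very general complete intersection of three forms of the same large degree is not the Jacobian module of a line arrangement.
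\end{abstract}

\maketitle

\section{Introduction}

The vector fields tangent to an arrangement $\cA$ of lines in $\P^2=\P^2_{\C}$ form a rank $2$ vector bundle $T_{\P^2}(-\log\cA)$. This bundle is the subject of Terao's freeness conjecture, and it is a standard source of explicit bundles on the plane. We call a rank $2$ bundle \textit{logarithmic} if it is isomorphic to a twist of $T_{\P^2}(-\log\cA)$ for some line arrangement $\cA$. Line arrangements are very flexible: by Mn\"ev's theorem \cite{Mnev}, their incidences can encode arbitrary systems of polynomial equations. The goal of this paper is to decide whether every rank $2$ bundle on $\P^2$ is logarithmic.

Split bundles are logarithmic, and all possible exponents of nearly free bundles occur for line arrangements \cite{DimcaSticlaru}; see also \cite{MarchesiValles}. Dolgachev and Kapranov \cite{DolgachevKapranov} proved that $n$ lines in general position give a Steiner bundle, and a dimension count shows that a general Steiner bundle with the same Chern classes does not arise from such lines when $n\geq 7$. Arrangements with multiple points are studied in \cite{Dolgachev,FaenziValles}. For these, recent examples show that even the stability and the generic splitting type of the bundle can change while the intersection lattice stays fixed \cite{DimcaPokora,AnghelAnghelStan}.

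Once multiple points and twists are allowed, the dimension count breaks down. One bundle can come from arrangements with arbitrarily many lines, moving in realization spaces of arbitrarily large dimension (Example \ref{ex:orbits}). We know of no earlier example of a rank $2$ bundle that has been shown not to be logarithmic. We prove that such bundles exist, and that they are typical.

\begin{theorem}\label{thm:general}
There is a constant $c_0$ such that, for $c_1\in\{0,-1\}$ and $c_2\geq c_0$, a very general stable rank $2$ bundle on $\P^2$ with Chern classes $(c_1,c_2)$ is not logarithmic.
\end{theorem}

\noindent This follows from a bound that does not involve the number of lines. For a rank $2$ bundle $E$, let $\reg(E)$ be its Castelnuovo--Mumford regularity, and define its \textit{normalized regularity} by
\[
\rho(E)=\reg(E)+\tfrac12 c_1(E).
\]
Let $\td(E)$ be the least transcendence degree of a subfield of $\C$ over which $E$ is defined. Neither number changes when $E$ is twisted.

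\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that every logarithmic bundle $E$ satisfies
\[
\td(E)\leq C\,(\rho(E)+1).
\]
\end{theorem}

\noindent The linear growth is optimal (Example \ref{ex:generic}), whereas arbitrary bundles can depend on a number of parameters quadratic in $\rho$. We also obtain explicit examples. Recall that the \textit{Jacobian module} of an arrangement is $J^{\mathrm{sat}}/J$, where $J$ is the ideal generated by the partial derivatives of its equation.

\begin{theorem}\label{thm:syzygy}
Let $f_1,f_2,f_3\in\C[x,y,z]$ be forms of degree $e$ whose coefficients are algebraically independent over $\Q$. If $e$ is large, then the syzygy bundle of $f_1,f_2,f_3$ is not logarithmic, and no shift of $\C[x,y,z]/(f_1,f_2,f_3)$ is the Jacobian module of a line arrangement.
\end{theorem}

To prove Theorem \ref{thm:main}, we may assume that the number $n$ of lines is much larger than $\rho$. Then each line meets the others in at most about $n/2$ points, so the arrangement has many concurrences. If these are spread out, then the rank bound for design matrices of Dvir, Garg, Oliveira and Solymosi \cite{DGOS} shows that the arrangement is nearly rigid. Otherwise, one or two points each lie on almost half of the lines. In that case the arrangement may have many moduli, but we show that all but $O(\rho+1)$ of them leave the bundle unchanged. The tools are a cohomological restriction on deleting lines (Proposition \ref{prop:deletion}) and a growth argument in the affine group (Lemma \ref{lem:affine}).

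For unstable bundles, the answer depends on the degree of instability.

\begin{theorem}\label{thm:unstable}
Let $Z\subset\P^2$ be a set of $s\geq1$ points, let $k\geq 1$, and let $E$ be a bundle that fits in an exact sequence $0\to\cO(k)\to E\to\cI_Z\to0$.
\begin{enumerate}
\item If $k\geq 2s^2$, then $E$ is logarithmic.
\item If $s$ is large, $k\leq s/C$, and the $2s$ affine coordinates of the points of $Z$ are algebraically independent over $\Q$, then $E$ is not logarithmic.
\end{enumerate}
\end{theorem}

\noindent All of our non-logarithmic bundles have transcendental moduli, and our method does not answer the following.

\begin{question}\label{q:algebraic}
Is there a rank $2$ bundle on $\P^2$, defined over a number field, that is not logarithmic?
\end{question}

\subsection*{Notation and conventions}
We write $S=\C[x,y,z]$ and $\cO=\cO_{\P^2}$. An arrangement $\cA$ is a finite nonempty set of lines, and $n=|\cA|$. The \textit{multiplicity} $m_p$ of a point $p$ is the number of lines of $\cA$ through it, and $p$ is a \textit{vertex} if $m_p\geq2$. The number of vertices on $L\in\cA$ is $n_L$. Transcendence degrees are taken over $\Q$. Given a subfield $K\subset\C$, a \textit{$K$-point} or \textit{$K$-line} is one that has homogeneous coordinates in $K$. A property holds for a \textit{very general} point of a variety if it holds outside countably many proper subvarieties.

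\section{Background}

In this section we fix our conventions for logarithmic bundles, and we state the three results from combinatorial geometry that are used later.

\subsection{Logarithmic bundles}\label{sec:log}
For $L\in\cA$, let $\alpha_L$ be a linear form that defines $L$. The module of logarithmic derivations is
\[
D(\cA)=\{\theta=\theta_x\partial_x+\theta_y\partial_y+\theta_z\partial_z \,:\, \theta(\alpha_L)\in\alpha_LS \text{ for all } L\in\cA\},
\]
graded by the degree of the coefficients; see \cite[Chapter 4]{OrlikTerao}. Let $D_0(\cA)$ be its quotient by the multiples of the Euler derivation. This is a reflexive module of rank $2$, and its sheaf is the bundle
\[
\cT_{\cA}=T_{\P^2}(-\log\cA)(-1).
\]
We have $c_1(\cT_\cA)=1-n$ and $H^0(\cT_\cA(e))=D_0(\cA)_e$. If the line $z=0$ belongs to $\cA$, then
\begin{equation}\label{eq:affine}
D_0(\cA)\cong\{\theta\in D(\cA)\,:\,\theta_z=0\}.
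\end{equation}
In affine coordinates $(u,v)$ centered at a point on some line of $\cA$, the lines through this point are defined by a homogeneous polynomial $g(u,v)$. By Saito's criterion \cite{Saito}, the logarithmic vector fields near the point are generated by
\begin{equation}\label{eq:local}
u\partial_u+v\partial_v \qquad\text{and}\qquad g_v\partial_u-g_u\partial_v .
\end{equation}

\subsection{Regularity and fields of definition}\label{sec:reg}
The regularity of a bundle $E$ on $\P^2$ is the least integer $e$ such that $H^1(E(e-1))=H^2(E(e-2))=0$. For this $e$, the bundle $E(e)$ is globally generated and $H^1(E(j))=0$ for all $j\geq e-1$. When $E$ has rank $2$, we have $2\rho(E)=c_1(E(e))\geq0$. Given an arrangement $\cA$, we write $\rho=\rho(\cT_\cA)$, so that
\[
\reg(\cT_\cA)=\frac{n-1}{2}+\rho .
\]

A bundle is \textit{defined over} $K\subset\C$ if it is isomorphic to the base change of a bundle on $\P^2_K$. If $\cA$ consists of $K$-lines, then $\cT_\cA$ is defined over $K$. In particular
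\begin{equation}\label{eq:trivial}
\td(\cT_\cA)\leq 2n .
\end{equation}
A projective change of coordinates alters $\td$ by at most $8$. We often use the following observation: a line that is not a $K$-line contains at most one $K$-point, and a point that is not a $K$-point lies on at most one $K$-line.

\begin{example}\label{ex:generic}
Let $\cA$ consist of $n\geq7$ lines $y=a_ix+b_iz$, where the $2n$ numbers $a_i,b_i$ are algebraically independent. The bundle $\Omega^1(\log\cA)$ is a twist of $\cT_\cA$, and by \cite{DolgachevKapranov} it has a resolution
\[
0\to\cO(-1)^{n-3}\to\cO^{n-1}\to\Omega^1(\log\cA)\to0 .
\]
So $\rho\leq(n-3)/2$. The lines are not all tangent to a conic, so by the Torelli theorem of \cite{DolgachevKapranov}, no other arrangement in general position has the same bundle. If $\cT_\cA$ is defined over $K$, then every automorphism of $\C$ over $K$ therefore permutes the lines, and so the $a_i,b_i$ are algebraic over $K$. Thus $\td(\cT_\cA)=2n\geq4\rho+6$.
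\end{example}

\subsection{Incidences, design matrices and sumsets}
The Szemer\'edi--Trotter theorem was extended to the complex plane by T\'oth \cite{Toth}; see also \cite{Zahl}. We use it in the following standard form.

\begin{theorem}\label{thm:ST}
There is an absolute constant $C_0\geq1$ with the following property. Given $b$ lines in $\P^2$ and a real number $j\geq2$, at most $C_0(b^2/j^3+b/j)$ points lie on $j$ or more of the lines. The same holds with points and lines exchanged.
\end{theorem}

The next result is the main rank bound of \cite{DGOS}, in the case of blocks of size $1\times2$. (In their terminology, $k\geq2$ nonzero and pairwise non-proportional blocks of this size form a well-spread set.)

\begin{theorem}\label{thm:design}
Let $M$ be a complex matrix with $b$ columns of $1\times2$ blocks. Suppose that
\begin{enumerate}
\item each row has at most $q$ nonzero blocks,
\item each column contains $k\geq2$ nonzero blocks that are pairwise non-proportional, and
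\item for any two columns, at most $t$ rows have a nonzero block in both.
\end{enumerate}
Then the kernel of $M$ in $\C^{2b}$ has dimension at most $2b\big/\big(1+\frac{k}{2t(q-1)}\big)$.
\end{theorem}

Finally, Freiman's lemma \cite[Lemma 5.13]{TaoVu} states that a finite subset $U$ of a real vector space, whose affine span has dimension $d$, satisfies $|U+U|\geq(d+1)|U|-\binom{d+1}{2}$. Since $|U|\geq d+1$, the right side is at least $d|U|/2$. We record the consequence that we need.

\begin{theorem}\label{thm:freiman}
Let $U$ be a finite subset of a torsion-free abelian group, with $0\in U$ and $|U+U|\leq\kappa|U|$. Then the subgroup generated by $U$ has rank at most $2\kappa$.
\end{theorem}

\section{Pencils and deletion}

In this section we describe the restrictions that the regularity of $\cT_\cA$ places on $\cA$ and on its subarrangements. The first two propositions are essentially known, and we include proofs to fix the precise forms. For bounds like the following in the case of free arrangements, see \cite{Abe}.

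\begin{proposition}\label{prop:lines}
Let $\cA$ be an arrangement of $n$ lines.
\begin{enumerate}
\item Every $L\in\cA$ satisfies $n_L\leq\frac{n+1}{2}+\rho$.
\item If the line through two vertices $o,o'$ is not in $\cA$, then $m_o+m_{o'}\leq\frac{n+3}{2}+\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $e=\reg(\cT_\cA)$, so that $\cT_\cA(e)$ is globally generated. Then some $\theta\in D(\cA)_e$ gives a nonzero tangent vector at a general point of $L$. It induces a nonzero section of $T_L(e-1)\cong\cO_L(e+1)$, which vanishes at every vertex on $L$. So $n_L\leq e+1$, which is (1).

For (2), take $o=(0:1:0)$ and $o'=(1:0:0)$. For $\theta\in D(\cA)$, the form $z\theta_x-x\theta_z$ vanishes on the $m_o$ lines $x=az$ of $\cA$. Setting $z=0$, we see that $x^{m_o-1}$ divides $\theta_z(x,y,0)$. Similarly $y^{m_{o'}-1}$ divides it. By global generation at a general point of the line $z=0$, there is a $\theta$ of degree $e$ with $\theta_z(x,y,0)\neq0$. So $m_o+m_{o'}-2\leq e$.
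\end{proof}

Fix a point $o$ with $m_o\geq1$, and set
\[
\sigma(\cA,o)=n-2m_o+1 .
\]
Define a finite subscheme $P(\cA,o)\subset\P^2$ as follows. It is supported on the vertices $p\neq o$ for which the line $op$ is not in $\cA$. At such a vertex, it is the subscheme of length $m_p-1$ of the line $op$. The following sequence is due to Faenzi and Vall\`es \cite[proof of Theorem 2]{FaenziValles}; see also \cite[Lemma 2.3]{AnghelAnghelStan}.

\begin{proposition}\label{prop:pencil}
With $\sigma=\sigma(\cA,o)$ and $P=P(\cA,o)$, there is an exact sequence
\begin{equation}\label{eq:pencil}
0\to\cO(-\sigma)\to\cT_\cA(m_o-1)\to\cI_P\to0 .
\end{equation}
In particular, if $P=\emptyset$, then $\cT_\cA$ splits and $\td(\cT_\cA)=0$.
\end{proposition}

\begin{proof}
Take $o=(0:1:0)$, and let $f(x,z)$ be the product of the equations of the lines of $\cA$ through $o$. A derivation $\theta$ is tangent to a line through $o$ if and only if $z\theta_x-x\theta_z$ vanishes on this line. So
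\[
\theta\mapsto (z\theta_x-x\theta_z)/f
\]
defines a morphism $\cT_\cA(m_o-1)\to\cO$. Modulo the Euler derivation, its kernel consists of the derivations $h\partial_y$, where $h$ is divisible by the equations of the $n-m_o$ lines that avoid $o$. This gives the subsheaf $\cO(-\sigma)$.

We compute the image using \eqref{eq:local}. At $o$, the field $f_z\partial_x-f_x\partial_z$ maps to the unit $m_o$. At $p\neq o$, choose affine coordinates $(u,v)$ centered at $p$ in which the lines through $o$ are the level sets of $u$. Up to a unit, the morphism is $\theta\mapsto\theta(u)/f$. If $op\in\cA$, then $u\partial_u+v\partial_v$ maps to a unit. If $m_p=0$, then $\partial_u$ maps to a unit. In the remaining case $f$ is a unit and $u$ does not divide $g$, so the image is $(u,g_v)=(u,v^{m_p-1})$.
\end{proof}

The next proposition is our main algebraic tool. Informally, deleting lines through $o$ raises $\sigma$, which forces $P$ to impose dependent conditions on curves of higher degree, and the regularity of $\cT_\cA$ limits how far this can go.

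\begin{proposition}\label{prop:deletion}
Let $\cA'\subset\cA$ be a subarrangement that contains a line through $o$. Write $\sigma,P$ and $\sigma',P'$ for the data of $(\cA,o)$ and $(\cA',o)$, and let $\rho=\rho(\cT_\cA)$. Suppose that $P'$ is a nonempty subscheme of $P$.
\begin{enumerate}
\item We have $\sigma'-\sigma\leq2\rho+1$.
\item If $\sigma'=\sigma\geq2\rho+4$, then $P'=P$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F$ and $F'$ be the middle terms of \eqref{eq:pencil} for $\cA$ and $\cA'$. Then $c_1(F)=-\sigma$, so $\reg(F)=\rho+\sigma/2$. The quotient $\cI_P(\rho+\sigma/2)$ of $F(\rho+\sigma/2)$ is globally generated, and hence $\sigma\geq-2\rho$. In the exact sequence
\begin{equation}\label{eq:cohomology}
H^1(F(j))\to H^1(\cI_P(j))\to H^2(\cO(j-\sigma)),
\end{equation}
the left term vanishes for $j\geq\rho+\sigma/2-1$ and the right term vanishes for $j\geq\sigma-2$.

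Since $F'$ is locally free and $\cI_{P'}$ is not, the extension $F'$ does not split. By Serre duality,
\[
H^1(\cI_{P'}(\sigma'-3))^{\vee}\cong\Ext^1(\cI_{P'},\cO(-\sigma'))\neq0 .
\]
The quotient $\cI_{P'}/\cI_P$ has finite support, so $H^1(\cI_P(j))\to H^1(\cI_{P'}(j))$ is surjective for all $j$. Thus $H^1(\cI_P(\sigma'-3))\neq0$, and \eqref{eq:cohomology} gives $\sigma'\leq\max(\sigma,\rho+\sigma/2+1)$. Together with $\sigma\geq-2\rho$, this proves (1).

Now assume the hypothesis of (2). For $j=\sigma-3$, the left term of \eqref{eq:cohomology} vanishes and the right term has dimension $1$. So $\Ext^1(\cI_P,\cO(-\sigma))$ has dimension at most $1$, and it is spanned by the nonzero class of $F$. The pullback map
\[
\Ext^1(\cI_{P'},\cO(-\sigma))\to\Ext^1(\cI_P,\cO(-\sigma))
\]
is dual to the surjection above, so it sends the class of $F'$ to a nonzero multiple of the class of $F$. Therefore $F$ is isomorphic to the preimage of $\cI_P$ in $F'$. We obtain an injection $F\to F'$ of rank $2$ bundles with cokernel $\cI_{P'}/\cI_P$. Its determinant vanishes only on a finite set, and hence nowhere. So $P'=P$.
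\end{proof}

\section{Arrangements with at most one dominant point}\label{sec:one}

Set $\delta=1/400$. We say that $\cA$ is \textit{large} if $n\geq800(\rho+1)$, that is, if $\rho+1\leq\delta n/2$. By \eqref{eq:trivial}, it suffices to prove Theorem \ref{thm:main} for large arrangements. A point $p$ is \textit{dominant} if
\[
m_p\geq\big(\tfrac12-\delta\big)n .
\]

\begin{proposition}\label{prop:one}
There is an absolute constant $C_1$ such that $\td(\cT_\cA)\leq C_1+2\rho$ for every large arrangement $\cA$ with at most one dominant point.
\end{proposition}

\noindent We first find a field of bounded transcendence degree that accounts for almost all concurrences, and then enlarge it one line at a time. The first step, which is carried out in the next two lemmas, applies to every arrangement. Lemma \ref{lem:rigid} is a variant of the rigidity theorem for collinear triples in \cite{DGOS}.

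\begin{lemma}\label{lem:rigid}
Let $\cB$ be an arrangement of $b$ lines. Suppose that each line of $\cB$ contains at least $k\geq2$ points that lie on three or more lines of $\cB$. Then $\cB$ consists of $F$-lines for a field $F$ of transcendence degree at most $16b/k$.
\end{lemma}

\begin{proof}
Scale each $\alpha_L$ so that one of its coefficients is $1$, and let $F$ be the field generated by all the coefficients. The derivations $\partial:F\to\C$ form a complex vector space whose dimension is the transcendence degree of $F$. Given $\partial$, apply it to the coefficients of $\alpha_L$, and let $v_L$ be the class of the resulting linear form in $S_1/\C\alpha_L\cong\C^2$. If $v_L=0$, then $\partial\alpha_L$ is a multiple of $\alpha_L$, and the coefficient $1$ shows that $\partial\alpha_L=0$. So the linear map $\partial\mapsto(v_L)_{L\in\cB}$ is injective.

Suppose that $L_1,L_2,L_3$ are distinct lines of $\cB$ through $p$. There is a relation $\sum a_i\alpha_{L_i}=0$ with $a_i\in F^*$. Applying $\partial$ and evaluating at a vector $\hat p$ that represents $p$, we obtain
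\begin{equation}\label{eq:row}
a_1v_{L_1}(\hat p)+a_2v_{L_2}(\hat p)+a_3v_{L_3}(\hat p)=0 .
\end{equation}
For each point on three or more lines of $\cB$, list these lines in some order, and take the equation \eqref{eq:row} for every three consecutive lines in the list. Let $M$ be the matrix of these equations. Each row has three nonzero blocks. Two lines meet in only one point, so they occur together in at most two rows. Evaluations at distinct points of $L$ are non-proportional functionals on $S_1/\C\alpha_L$, so each column has $k$ nonzero, pairwise non-proportional blocks. By Theorem \ref{thm:design}, the kernel of $M$ has dimension at most $2b/(1+k/8)\leq16b/k$.
\end{proof}

Given a subfield $K\subset\C$, let $V_K$ be the set of points $p$ with $m_p\geq3$ that are not $K$-points.

\begin{lemma}\label{lem:core}
For each $0<\varepsilon\leq1$ there is a constant $C(\varepsilon)$ with the following property. For every arrangement of $n$ lines, there is a subfield $K\subset\C$ of transcendence degree at most $C(\varepsilon)$ such that every vertex of multiplicity at least $n/3$ is a $K$-point, and
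\[
\sum_{p\in V_K}m_p^2\leq\varepsilon n^2 .
\]
\end{lemma}

\begin{proof}
Set $J=32C_0/\varepsilon$ and $\eta=\varepsilon/(2J^2)$. If $\eta n<2$, let $K$ be a field of transcendence degree at most $2n$ over which all the lines are defined. So assume that $\eta n\geq2$; in particular $n\geq J^2$.

Delete lines one at a time, as long as some remaining line contains fewer than $\eta n$ points that lie on three or more remaining lines. By Lemma \ref{lem:rigid}, the lines that survive, if there are any, are defined over a field of transcendence degree at most $16/\eta$. By Theorem \ref{thm:ST}, at most $2C_0J$ points have multiplicity $n/J$ or more. Adjoin their coordinates to obtain $K$.

A point $p\in V_K$ lies on at most one surviving line, so some line through $p$ was deleted. When the first such line was deleted, $p$ lay on three or more remaining lines. Hence $|V_K|\leq\eta n^2$, and the points of $V_K$ with $m_p<J$ contribute at most $J^2\eta n^2=\varepsilon n^2/2$ to the sum. The other points of $V_K$ satisfy $J\leq m_p<n/J$. Group them into the ranges $j\leq m_p<2j$, where $j$ runs over the numbers $2^iJ<n/J$ with $i\geq0$. By Theorem \ref{thm:ST}, they contribute at most
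\[
\sum_j 4j^2\,C_0\Big(\frac{n^2}{j^3}+\frac nj\Big)\leq\frac{16C_0n^2}{J}=\frac{\varepsilon n^2}{2}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:one}]
Denote by $o$ the dominant point, if there is one. Call a line of $\cA$ \textit{transversal} if it contains no dominant point.

Let $K\subset\C$ be any subfield, and let $L$ be a transversal line that is not a $K$-line. Summing over the vertices on $L$ and using Proposition \ref{prop:lines}(1), we have
\[
\sum_{p\in L}(m_p-2)=n-1-n_L\geq\frac{n-3}{2}-\rho .
\]
At most one of these vertices is a $K$-point, and it is not dominant. Since $\cA$ is large, we obtain
\begin{equation}\label{eq:excess}
\sum_{p\in L\cap V_K}(m_p-2)\geq\delta n-\rho\geq\frac{\delta n}{2}.
\end{equation}
Let $K_0$ be the field from Lemma \ref{lem:core} with $\varepsilon=\delta^2/16$. Then $o$, if it exists, is a $K_0$-point. Summing \eqref{eq:excess} over $L$ shows that at most $\delta n/8$ transversal lines are not $K_0$-lines.

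\medskip
\noindent\textbf{Claim:} Let $K\supset K_0$, let $L$ be a transversal line that is not a $K$-line, and let $K'\supset K$ be a field over which $L$ is defined. Then there is a dominant point, and at least $\delta n/4$ lines of $\cA$ are $K'$-lines but not $K$-lines.
\medskip

For $p\in L\cap V_K$, let $j_p$ be the number of transversal lines through $p$, other than $L$, that are not $K$-lines. Then $\sum j_p\leq\delta n/8$. Apart from $L$ and these $j_p$ lines, $p$ lies on at most one $K$-line and on at most one line through $o$. So $m_p-2\leq j_p+1$, and the points with $j_p\geq1$ contribute at most $2\sum j_p\leq\delta n/4$ to \eqref{eq:excess}. Therefore at least $\delta n/4$ points $p\in L\cap V_K$ have $j_p=0$.

Such a point lies on exactly three lines of $\cA$: the line $L$, a $K$-line, and a line through a dominant point that is not a $K$-line. In particular $o$ exists. The first two lines show that $p$ is a $K'$-point, so the third line $op$ is a $K'$-line. Since $o\notin L$, different points $p$ give different lines $op$. This proves the claim.

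We apply the claim repeatedly, each time raising the transcendence degree by at most $2$. After at most $4/\delta$ steps we reach a field $K$, of transcendence degree at most $C(\varepsilon)+8/\delta$, such that every transversal line is a $K$-line. If there is no dominant point, the proof is complete.

Otherwise, let $w$ be the number of lines of $\cA$ that are not $K$-lines. All of them pass through $o$. We may assume that $w\geq1$ and, by Proposition \ref{prop:pencil}, that $P(\cA,o)\neq\emptyset$. The only $K$-point on any of these $w$ lines is $o$, so none of them contains the intersection of two transversal lines. Deleting $w-1$ of them therefore leaves $P(\cA,o)$ unchanged, and it raises $\sigma(\cA,o)$ by $w-1$. By Proposition \ref{prop:deletion}(1), $w\leq2\rho+2$. A line through $o$ depends on one parameter, so $\cA$ is defined over a field of transcendence degree at most $C(\varepsilon)+8/\delta+2\rho+2$.
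\end{proof}

\section{Arrangements with two dominant points}\label{sec:two}

In \S\ref{sec:one} we bounded the number of parameters of the arrangement itself. This is no longer possible when there are two dominant points, and we must separate the parameters that affect the bundle from those that do not.

\begin{proposition}\label{prop:two}
There is an absolute constant $C_2$ such that $\td(\cT_\cA)\leq C_2+14\rho$ for every large arrangement $\cA$ with at least two dominant points.
\end{proposition}

Let $\cA$ be such an arrangement, with dominant points $o$ and $o^*$. By Proposition \ref{prop:lines}(2), the line $oo^*$ belongs to $\cA$. After a change of coordinates, which alters $\td(\cT_\cA)$ by at most $8$, we have $o=(0:1:0)$ and $o^*=(1:0:0)$. Then $\cA$ consists of the line $z=0$ and, in the chart $z=1$, the lines
\[
x=a\quad(a\in X),\qquad y=b\quad(b\in Y),\qquad y=g(x)\quad(g\in G).
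\]
Here $X$ and $Y$ are finite subsets of $\C$, and $G$ is a finite subset of the group $\Aff(\C)$ of maps $g(x)=\lambda_gx+\mu_g$ with $\lambda_g\neq0$. Set $r=|G|$, and write $\sigma,P$ and $\sigma^*,P^*$ for the data of $(\cA,o)$ and $(\cA,o^*)$. Then
\[
n=|X|+|Y|+r+1,\qquad \sigma=r+|Y|-|X|,\qquad \sigma^*=r+|X|-|Y| .
\]
By Proposition \ref{prop:pencil}, we may assume that $P$ and $P^*$ are nonempty, and so $r\geq1$. Since $|X|\geq(\frac12-\delta)n-1$, $r\leq2\delta n+1$ and $n\geq800$, we have $|X|\geq72r$.

The graph of $g\in G$ contains at least $1+|X\cup g^{-1}Y|$ vertices. So Proposition \ref{prop:lines}(1) gives
\begin{equation}\label{eq:defects}
|Y\setminus gX|\leq\frac{\sigma}{2}+\rho\qquad\text{and}\qquad|gX\setminus Y|\leq\frac{\sigma^*}{2}+\rho .
\end{equation}
Let $B=\{g^{-1}g':g,g'\in G\}$, and let $\Gamma$ be the group generated by $B$. Note that a finite subgroup of $\Aff(\C)$ fixes the barycenter of any of its orbits, and hence is cyclic.

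\subsection{The lines outside the two pencils}
By \eqref{eq:defects}, the elements of $B$ almost preserve $X$. Counting such maps with the Szemer\'edi--Trotter theorem is an idea of Elekes \cite{Elekes}. We combine it with standard arguments on growth in groups.

\begin{lemma}\label{lem:affine}
There is an absolute constant $C_3$ such that the coefficients of the maps in $G$ generate a field of transcendence degree at most $C_3+4\rho$.
\end{lemma}

\begin{proof}
This is clear if $r\leq2\rho$, so assume that $r>2\rho$. As $G\subset g_0B$ for any $g_0\in G$, it suffices to bound, by an absolute constant, the transcendence degree of the coefficients of the maps in $B$. If $\Gamma$ is finite, these are algebraic over the field generated by a fixed point of $\Gamma$. So assume that $\Gamma$ is infinite.

The set $B$ is symmetric, contains the identity, and has at least $r$ elements. Write $B^i$ for the set of products of $i$ elements of $B$. By \eqref{eq:defects}, each $h\in B$ satisfies
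\[
|hX\setminus X|\leq\frac{\sigma+\sigma^*}{2}+2\rho=r+2\rho\leq2r .
\]
Set $R=\lfloor|X|/(4r)\rfloor\geq18$. Each $h\in B^R$ satisfies $|hX\setminus X|\leq2rR\leq|X|/2$, so its graph contains at least $|X|/2$ points of $X\times X$. By Theorem \ref{thm:ST},
\[
|B^R|\leq10C_0|X|\leq80C_0rR .
\]
Since $\Gamma$ is infinite, for each $i\geq0$ it has an element $\gamma_i$ of word length exactly $19i$ with respect to $B$. The elements of $\gamma_iB^9$ have word length between $19i-9$ and $19i+9$. So the sets $\gamma_iB^9$ with $0\leq i\leq(R-9)/19$ are disjoint subsets of $B^R$, and there are at least $R/38$ of them. Therefore
\[
|B^9|\leq\kappa|B|,\qquad\text{where }\kappa=3040\,C_0 .
\]

Let $\varphi$ be a homomorphism from $\Gamma$ to a group, with kernel $N$. Counting along the fibers of $\varphi$ gives
\[
|\varphi(B^i)|\,|B^j\cap N|\leq|B^{i+j}|\qquad\text{and}\qquad|B|\leq|\varphi(B)|\,|B^2\cap N| .
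\]
Taking $(i,j)=(2,2)$ and $(i,j)=(1,8)$, we deduce that
\begin{equation}\label{eq:doubling}
|\varphi(B^2)|\leq\kappa|\varphi(B)|\qquad\text{and}\qquad|B^8\cap N|\leq\kappa|B^2\cap N| .
\end{equation}
First let $\varphi(h)$ be the class of $\lambda_h$ in $\C^*$ modulo roots of unity. By the first inequality of \eqref{eq:doubling} and Theorem \ref{thm:freiman}, the $\lambda_h$ generate a group of rank at most $2\kappa$. Next let $\varphi(h)=\lambda_h$, so that $N$ consists of translations, and view $U=B^4\cap N$ as a subset of $\C$. The second inequality of \eqref{eq:doubling} gives $|U+U|\leq\kappa|U|$, so $U$ also generates a group of rank at most $2\kappa$. Hence the field $F$ generated by $U$ and the $\lambda_h$ has transcendence degree at most $4\kappa$.

If every element of $B$ is a translation, then all the $\mu_h$ with $h\in B$ lie in $U$. Otherwise fix $h_0\in B$ with $\lambda_{h_0}\neq1$. For $h\in B$, the commutator $hh_0h^{-1}h_0^{-1}$ is the translation by
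\[
(1-\lambda_{h_0})\mu_h-(1-\lambda_h)\mu_{h_0}\in U .
\]
So $\mu_h\in F(\mu_{h_0})$, as required.
\end{proof}

\subsection{The lines in the two pencils}
Let $K$ be the algebraic closure in $\C$ of the field from Lemma \ref{lem:affine}. The group $\Gamma$ acts freely on $\C\setminus K$. Form the bipartite graph on $X\sqcup Y$ in which $a\in X$ is joined to $b\in Y$ when $b=g(a)$ for some $g\in G$. A connected component either lies in $K$ or is disjoint from $K$, and we call a component of the second kind a \textit{cluster}. Write $\Omega=X_\Omega\sqcup Y_\Omega$ for a cluster, and set
\[
\Delta_\Omega=|X_\Omega|-|Y_\Omega| .
\]
All elements of a cluster lie in the field obtained by adjoining any one of them to $K$. A cluster is \textit{closed} if $gX_\Omega=Y_\Omega$ for all $g\in G$.

\begin{lemma}\label{lem:closed}
Let $\cA'$ be obtained from $\cA$ by deleting the lines of all closed clusters. Then $\cT_{\cA'}$ is a twist of $\cT_\cA$.
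\end{lemma}

\begin{proof}
Let $X_0\sqcup Y_0$ be the union of the closed clusters, and set $w=|X_0|$. We may assume that $w>0$. The group $\Gamma$ acts freely on $X_0$, so it is finite and its order divides $w$. Hence $\lambda=\lambda_g^{\,w}$ does not depend on $g\in G$.

Write $f_X=\prod_{a\in X}(x-az)$ and $f_Y=\prod_{b\in Y}(y-bz)$, and similarly for subsets. By \eqref{eq:affine}, $D_0(\cA)$ is the module of derivations $\alpha f_X\partial_x+\beta f_Y\partial_y$, with $\alpha,\beta\in S$, such that
\[
\beta f_Y=\lambda_g\,\alpha f_X\quad\text{on the graph of }g,\text{ for all }g\in G .
\]
On the graph of $g$ we have $f_{Y_0}=\lambda f_{X_0}$, and this form is not identically zero there. So the condition is equivalent to $\lambda\beta f_{Y\setminus Y_0}=\lambda_g\,\alpha f_{X\setminus X_0}$. Thus $(\alpha,\beta)\mapsto(\alpha,\lambda\beta)$ is an isomorphism $D_0(\cA)\cong D_0(\cA')(-w)$.
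\end{proof}

\begin{example}\label{ex:orbits}
Let $G$ consist of the maps $x\mapsto\zeta x$ with $\zeta^e=1$. Starting from any $X$ and $Y$, add to both sets the $e$-th roots of $N$ very general numbers. This creates $N$ closed clusters, each of which moves independently without changing the intersection lattice. By the computation above, the bundle only changes by a twist, however large $N$ is.
\end{example}

\begin{lemma}\label{lem:open}
At most $10\rho+10$ clusters are not closed.
\end{lemma}

\begin{proof}
For a cluster $\Omega$, let $P_\Omega$ be the set of points $(g^{-1}b,b)$ with $g\in G$ and $b\in Y_\Omega\setminus gX_\Omega$. Two graphs meet in a $K$-point, so an affine point on a line of $\Omega$ lies on at most one graph. It follows that $P_\Omega$ is the part of $P$ on the lines of $\Omega$. It also follows that a vertical line of $\Omega$ contains no intersection of two lines avoiding $o$, unless one of them is a horizontal line of $\Omega$. Therefore, deleting the lines of a collection of clusters removes the corresponding sets $P_\Omega$ from $P$, makes no other change to $P$, and increases $\sigma$ by $\sum\Delta_\Omega$. Symmetrically, it removes sets $P^*_\Omega$ from $P^*$ and decreases $\sigma^*$ by $\sum\Delta_\Omega$.

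Fix a point of $P$ and a point of $P^*$. Set aside the clusters, at most two, for which $P_\Omega$ contains the first point or $P^*_\Omega$ contains the second. Proposition \ref{prop:deletion} now applies, at $o$ and at $o^*$, to the deletion of any collection of the other clusters. By part (1), at most $2\rho+1$ of them have $\Delta_\Omega>0$, and at most $2\rho+1$ of them have $\Delta_\Omega<0$.

Let $\mathcal{N}$ be the set of the remaining clusters that are not closed. We must show that $|\mathcal{N}|\leq6\rho+6$. Each $\Omega\in\mathcal{N}$ has $\Delta_\Omega=0$. So if $gX_\Omega\neq Y_\Omega$, then neither of these sets contains the other. In particular $P_\Omega$ and $P^*_\Omega$ are nonempty. If $\sigma$ or $\sigma^*$ is at least $2\rho+4$, then $\mathcal{N}=\emptyset$ by Proposition \ref{prop:deletion}(2). Otherwise \eqref{eq:defects} gives
\begin{equation}\label{eq:few}
\sum_{\Omega\in\mathcal{N}}|Y_\Omega\setminus gX_\Omega|\leq2\rho+2\qquad\text{for each }g\in G .
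\end{equation}

First suppose that $\Gamma$ is infinite, and fix $g_0\in G$. The elements $g_0^{-1}g$ with $g\in G$ generate $\Gamma$. If any two of them generated a finite group, then they would all commute and have finite order, and $\Gamma$ would be finite. So there are $g_1,g_2\in G$ such that $g_0^{-1}g_1$ and $g_0^{-1}g_2$ generate an infinite group. This group acts freely on $\C\setminus K$, so it does not preserve the finite nonempty set $X_\Omega$. Hence each $\Omega\in\mathcal{N}$ satisfies $g_iX_\Omega\neq Y_\Omega$ for some $i\in\{0,1,2\}$, and \eqref{eq:few} gives $|\mathcal{N}|\leq6\rho+6$.

Now suppose that $\Gamma$ is finite, and hence abelian. We claim that each $\Omega\in\mathcal{N}$ satisfies
\[
\sum_{g\in G}|Y_\Omega\setminus gX_\Omega|\geq\frac r2 .
\]
Let $G_\Omega=\{g\in G:gX_\Omega=Y_\Omega\}$. The claim is clear if $|G_\Omega|\leq r/2$. Otherwise, choose $g_0\in G_\Omega$ and $g\in G\setminus G_\Omega$. The stabilizer $H\subset\Gamma$ of $X_\Omega$ contains $g_0^{-1}G_\Omega$, so $|H|>r/2$. Because $\Gamma$ is abelian, $H$ acts freely on the nonempty set
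\[
X_\Omega\setminus g_0^{-1}gX_\Omega=g_0^{-1}(Y_\Omega\setminus gX_\Omega),
\]
and the claim follows. Summing \eqref{eq:few} over $g\in G$, we conclude that $|\mathcal{N}|\leq4\rho+4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
Adjoin to $K$ one element of each cluster that is not closed. By Lemmas \ref{lem:affine} and \ref{lem:open}, the resulting field has transcendence degree at most $C_3+10+14\rho$. The arrangement $\cA'$ of Lemma \ref{lem:closed} is defined over this field, and hence so is $\cT_\cA$. Accounting for the change of coordinates, we may take $C_2=C_3+18$.
\end{proof}

\noindent Theorem \ref{thm:main} now follows from Propositions \ref{prop:one} and \ref{prop:two} when $\cA$ is large, and from \eqref{eq:trivial} when it is not.

\section{Non-logarithmic bundles}

We now compare Theorem \ref{thm:main} with the number of parameters in three families of bundles.

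\subsection{Stable bundles}
Let $c_1\in\{0,-1\}$ and $c_2\geq2$. The moduli space $M$ of stable rank $2$ bundles with these Chern classes is a quasi-projective variety defined over $\Q$ \cite{Maruyama}. It is irreducible of dimension $4c_2-c_1^2-3$ \cite{Barth,Hulek}. For each $j$, a general $E\in M$ has at most one nonzero group $H^i(E(j))$ \cite{GottscheHirschowitz}. Theorem \ref{thm:general} is a consequence of the following more precise statement.

\begin{theorem}
There is a dense open subset $M^{\circ}\subset M$ whose logarithmic members lie in a countable union of subvarieties of dimension at most $C(\sqrt{c_2}+2)$.
\end{theorem}

\begin{proof}
Set $e=\lceil\sqrt{c_2}\,\rceil$, and let $M^\circ$ be the open set where $H^1(E(e-1))=0$. By Riemann--Roch, $\chi(E(e-1))=e(e+1+c_1)-c_2\geq0$, so $M^\circ$ is nonempty. Stability and Serre duality give $H^2(E(e-2))=0$. Thus each $E\in M^\circ$ satisfies $\rho(E)\leq e\leq\sqrt{c_2}+1$.

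If such an $E$ is logarithmic, then by Theorem \ref{thm:main} it gives a point of $M$ with coordinates in a field of transcendence degree at most $C(\sqrt{c_2}+2)$. The smallest subvariety defined over $\Q$ that contains this point has at most that dimension. There are only countably many subvarieties defined over $\Q$.
\end{proof}

\subsection{Syzygy bundles}
For the syzygy bundle of three forms, the parameters can be read from the cohomology.

\begin{proof}[Proof of Theorem \ref{thm:syzygy}]
The forms have no common zero, and their syzygy bundle $E$ is defined by
\[
0\to E\to\cO(-e)^3\to\cO\to0 .
\]
So $c_1(E)=-3e$ and $\bigoplus_jH^1(E(j))\cong S/(f_1,f_2,f_3)$, which vanishes in degrees at least $3e-2$. Also $H^2(E(j))=0$ for $j\geq e-2$. Hence $\reg(E)\leq3e-1$, and $\rho(E)+1\leq3e/2$.

If $E$ is defined over $K$, then so is the annihilator $(f_1,f_2,f_3)$ of its first cohomology module. The span of the $f_i$ is then a $K$-point of the Grassmannian of $3$-dimensional subspaces of $S_e$. It lies on no proper subvariety defined over $\Q$, so
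\[
\td(E)\geq3\binom{e+2}{2}-9 .
\]
For large $e$ this exceeds $3Ce/2$, and $E$ is not logarithmic by Theorem \ref{thm:main}.

The Jacobian module of $\cA$ is a shift of $\bigoplus_jH^1(\cT_\cA(j))$ \cite{Sernesi}. By a theorem of Horrocks \cite{Horrocks}, a bundle on $\P^2$ with no line bundle summand is determined by its first cohomology module. A rank $2$ bundle for which this module is nonzero has no such summand. So if the Jacobian module of $\cA$ were a shift of $S/(f_1,f_2,f_3)$, then $\cT_\cA$ would be a twist of $E$.
\end{proof}

\subsection{Unstable bundles}
When the bundle is sufficiently unstable, the sequence \eqref{eq:pencil} leaves room to add many lines through $o$, and we use these lines to prescribe the extension class.

\begin{proof}[Proof of Theorem \ref{thm:unstable}]
First consider (1). Choose two general lines through each point of $Z$. These $2s$ lines have only double points, and $2s^2-2s$ of them are not in $Z$. Choose a general point $o$, and add the lines that join $o$ to these $2s^2-2s$ points, together with one more general line through $o$. The resulting arrangement $\cA_0$ has $P(\cA_0,o)=Z$ and $\sigma(\cA_0,o)=4s-2s^2$.

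Take $o=(0:1:0)$, and set $w=k+\sigma(\cA_0,o)$, so $w\geq4s$. Let $h(x,z)$ be a squarefree form of degree $w$ whose factors define lines that are not in $\cA_0$ and do not meet $Z$. Adding these lines gives an arrangement $\cA$ with $P(\cA,o)=Z$ and $\sigma(\cA,o)=-k$. By the construction in Proposition \ref{prop:pencil}, the extension \eqref{eq:pencil} for $\cA$ is the pullback, along multiplication by $h$, of the extension for $\cA_0$ twisted by $\cO(w)$.

Since $H^1(\cO(k))=H^2(\cO(k))=0$, the space $\Ext^1(\cI_Z,\cO(k))$ is the direct sum of the local extension groups at the points $p\in Z$, each of dimension $1$. An extension that is locally free has a nonzero component at every $p$. Thus the component at $p$ of the extension for $\cA$ is $h(\hat p)$ times a nonzero element that does not depend on $h$, where $\hat p$ is a fixed vector representing $p$. To obtain the class of $E$, it suffices to give $h$ prescribed nonzero values at the vectors $\hat p$.

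The $s$ lines $op$ are distinct. So the forms of degree $w$ with these values are $h_0+q\ell$, where $h_0$ is one of them, $\ell$ is the product of the equations of the lines $op$, and $q$ is an arbitrary form of degree $w-s$. The linear system that they span has no base points. By Bertini's theorem, a general such $h$ is squarefree and shares no line with $\cA_0$. For this choice, $E$ is a twist of $\cT_\cA$.

Now consider (2). General points impose independent conditions on forms of degree $e-1$ when $\binom{e+1}{2}\geq s$. So $\reg(E)\leq\lceil\sqrt{2s}\,\rceil$ and $\rho(E)\leq\sqrt{2s}+1+k/2$. The space $H^0(E(-k))$ has dimension $1$, and its nonzero elements vanish exactly on $Z$. So $Z$ is defined over every field of definition of $E$, and $\td(E)\geq2s$. If $E$ were logarithmic, then Theorem \ref{thm:main} would give $2s\leq C(\sqrt{2s}+2)+s/2$, which is false for large $s$.
\end{proof}

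\section{Concluding remarks}

We end with some problems that our method leaves open. We made no attempt to optimize constants, and the value of $c_0$ that comes from the proof is very large. It would be interesting to find the smallest Chern classes for which a very general stable bundle is not logarithmic. One may also ask where, between order $s$ and order $s^2$, the transition in Theorem \ref{thm:unstable} takes place.

Finally, we return to Question \ref{q:algebraic}. Theorem \ref{thm:main} bounds the dimension of each family of logarithmic bundles, but it does not bound the number of families. In particular, we do not know whether the logarithmic bundles are Zariski dense in $M$ when $c_2$ is large. A proof that they are not dense would answer Question \ref{q:algebraic}. It would require control of the large rigid arrangements of small normalized regularity, and transcendence degree gives no information about these.

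\end{document}
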